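\documentclass[12pt,leqno,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\m{\setminus}
\def\e{\varepsilon}
\def\sa{{\rm sa}}
\def\id{{\rm id}}
\def\Sing{{\rm Sing}\,}
\def\dist{{\rm dist}}

\begin{document}

\title[Regularity along arcs and an exact Morse-Sard theorem]{Regularity along arcs and an exact Morse-Sard theorem for continuous semi-algebraic mappings}
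\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the set of atypical values of a continuous semi-algebraic mapping on a locally closed set is itself semi-algebraic, and that such a mapping is a locally trivial fibration as soon as it is trivial over every semi-algebraic arc. Neither smoothness nor properness is assumed, and critical values are included. Both statements hold for topological and for semi-algebraic triviality. They rest on an equicontinuous form of Hardt's theorem, which links regularity along arcs to the complete regularity of Dyer and Hamstrom.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to\bR^p$ be a continuous semi-algebraic mapping. Its \emph{bifurcation set} $B(f)$ consists of the \emph{atypical values}, those near which $f$ is not topologically trivial. By Hardt's theorem \cite{Ha}, $B(f)$ lies in some semi-algebraic set of dimension $\le p-1$. Atypical values are caused by singularities of $X$, by critical points, or by the behaviour of $f$ at infinity, but each of these may also be harmless. For instance, the critical value of $f(x,y)=x^3$ is typical.

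Most results therefore produce supersets of $B(f)$. Kurdyka, Orro and Simon \cite{KOS} used the asymptotic critical values. Dias, Ruas and Tib\u ar \cite[Theorem 5.7]{DRT} replaced these by the smaller set $S(f)$ of values at which transversality to large spheres fails. For a semi-algebraic $C^2$ mapping on a closed submanifold, they proved that $A_{\rho_E}:=f(\Sing f)\cup S(f)$ contains $B(f)$ (a fibration theorem) and is closed, semi-algebraic and of dimension $\le p-1$ (a Morse-Sard theorem). The superset was later reduced by moving the centre of the spheres \cite{DT}, but it can still be too large \cite{DTT}. Stratified versions for singular $X$ were given in \cite{DJ,DB}.

The exact descriptions that we know concern regular values of smooth mappings. They cover families of curves \cite{HL,TZ,JT}, families of real surfaces \cite{IN2} and complex polynomials with isolated singularities at infinity \cite{Pa}. For submersions, the weaker property of being a Serre fibration can be tested on arcs, by Meigniez \cite{Me} and Ishikawa and Nguyen \cite{IN1}.

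At critical values there is a further obstacle when $p\ge2$. The mapping need not have a Thom stratification, and an algebraic family of mappings may contain infinitely many topological types \cite{Th}. No isotopy lemma then shows that $B(f)$ is a union of strata. It is sometimes stated that $B(f)$ is semi-algebraic, see e.g.\ \cite[\S2.1]{EH}, but the classical theorems quoted for this give only an inclusion in such a set.

This paper proves both parts of the theorem of \cite{DRT} with $B(f)$ itself in place of a superset, and with no differentiability assumption. Let $X$ be any locally closed semi-algebraic set. We call $f$ \emph{arc-regular} at $t$ if it is trivial over every germ of semi-algebraic arc starting at $t$, and we write $N(f)$ for the set where this fails. Theorem \ref{t:main} states that
\[
B(f)=\overline{N(f)},\quad\text{and that } N(f) \text{ and } B(f)\text{ are semi-algebraic of dimension }\le p-1 .
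\]
It gives the same for semi-algebraic triviality, and thus identifies the smallest exceptional set in Hardt's theorem. The target may be any semi-algebraic set.

The main difficulty is that arcs of all degrees occur, and that they approach $t$ in a non-uniform way. Straight segments do not suffice (Example \ref{ex:tripod}). We show in Proposition \ref{p:equi} that Hardt's trivializations can be chosen equicontinuous. Their limits form one semi-algebraic family of mappings, whose mapping cylinders account for all arcs. This leads to Theorem \ref{t:equiv}, which identifies arc-regularity with the \emph{complete regularity} of Dyer and Hamstrom \cite{DH}. Topological triviality then follows from their method and a theorem of Siebenmann. Semi-algebraic triviality needs a separate selection argument, given in \S\ref{ss:proofa}.

In \S\ref{s:milnor} arc-regularity is translated into local conditions on links and Milnor fibres. In the setting of \cite{DRT} this gives a necessary and sufficient condition for a value, critical or not, to be typical (Corollary \ref{c:smooth}). The structure of the proof is the following.
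\[
\begin{array}{ccccc}
\text{trivial cylinders}&\Longleftrightarrow&\text{arc-regularity}&\Longleftrightarrow&\text{complete regularity}\\
\Downarrow&&&&\Downarrow\\
N(f)\text{ is semi-algebraic}&&&&B(f)=\overline{N(f)}
\end{array}
\]

\section{Regularity conditions for continuous mappings}\label{s:def}

We define three conditions: arc-regularity, complete regularity, and triviality of the cylinders of the limit mappings. Throughout, $X\subset\bR^n$ is a locally closed semi-algebraic set, $T\subset\bR^p$ is a non-empty semi-algebraic set, and $f:X\to T$ is continuous and semi-algebraic. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm of a mapping.

\subsection{Semi-algebraic tools}

A family of sets or mappings is \emph{semi-algebraic} if its total space or total graph is. No continuity in the parameter is implied. We use freely the Tarski-Seidenberg theorem, curve selection, semi-algebraic choice, stratifications, Hardt's theorem, and the existence of semi-algebraic neighbourhood retractions onto relatively closed subsets; see \cite{BCR,vdD}. We also need the following two facts.

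\smallskip\noindent
{\bf (P)} \cite[Ch.~6, \S2]{vdD}. \emph{Let $\sigma:A\times F\to\bR^m$ be bounded and semi-algebraic, with each $\sigma(a,\cdot)$ continuous. Then $A$ has a finite semi-algebraic partition $\{A_i\}$ such that $\sigma$ is continuous on each $A_i\times F$.}

\smallskip\noindent
{\bf (F)} \cite[Ch.~5]{Co}, see also \cite{BS}. \emph{Let $\varphi_w:C_w\to[0,1]$, $w\in W$, be a semi-algebraic family of continuous surjective functions on compact sets. Then $W$ has a finite semi-algebraic partition with the following property. On each piece there are a point $w_1$ and semi-algebraic families of homeomorphisms $k_w:C_{w_1}\to C_w$ and of increasing homeomorphisms $l_w$ of $[0,1]$, such that $\varphi_w\circ k_w=l_w\circ\varphi_{w_1}$.}

\subsection{Arc-regularity}

A mapping is \emph{trivial} if a homeomorphism over its target identifies it with the projection of a product, possibly with empty fibre. It is \emph{sa-trivial} if this homeomorphism can be chosen semi-algebraic. For a continuous semi-algebraic $\beta:D\to T$, we denote by $\beta^*f$ the projection of $\{(d,x)\mid f(x)=\beta(d)\}$ to $D$.

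\begin{definition}\label{d:arc}
An \emph{arc at $t$} is a continuous semi-algebraic mapping $\gamma:[0,1]\to T$ with $\gamma(0)=t$. We call $f$ \emph{arc-regular at $t$} if, for every arc $\gamma$ at $t$, the mapping $\gamma^*f$ is trivial over some interval $[0,s_0]$, $s_0>0$. Let $N(f)\subset T$ be the set where $f$ is not arc-regular. With sa-triviality in place of triviality we obtain \emph{sa-arc-regularity} and the set $N_\sa(f)$.
\end{definition}

A \emph{compact family} over $T$ is a closed semi-algebraic subset $Z$ of $T\times\bR^m$ whose fibres $Z_t$ are non-empty and lie in a fixed ball. If $F$ is compact and $D\subset T$, then a continuous bijection $D\times F\to Z_{|D}$ over $D$ is proper, hence is a trivialization.

We attach a compact family to $f$. Let $X^+=X\cup\{\infty\}$ be the semi-algebraic one-point compactification, with $\infty$ isolated if $X$ is compact. Glue a vertex of a cube $I$ of dimension $>\dim X$ to the point $\infty$, embed $X^+\vee I$ in some $\bR^m$, and put
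\begin{equation}\label{eq:Z}
Z_t:=f^{-1}(t)\cup I .
\end{equation}
The cube serves only to make infinity topologically recognizable.

\begin{lemma}\label{l:compact}
The mapping $\beta^*f$ is trivial if and only if the family $\beta^*Z$ is. The same holds for sa-triviality.
\end{lemma}

\begin{proof}
A homeomorphism between two fibres of $Z$ preserves $I$, which is the set of points of maximal local dimension. So a trivialization of $\beta^*Z$ restricts to one of $\beta^*f$.

Conversely, let $\theta$ be a trivialization of $\beta^*f$, modelled on one of its fibres, and extend it by the identity of $I$. If $d_k\to d$ and $u_k\to\infty$, then $\theta(d_k,u_k)$ has no cluster point in the source of $\beta^*f$, so it tends to $(d,\infty)$. The extension is thus continuous, hence a trivialization.
\end{proof}

\subsection{Complete regularity}

\begin{definition}\label{d:cr}\cite{DH}
A compact family $Z$ is \emph{completely regular at $t$} if, for every $\e>0$ and all $t'$ close enough to $t$, there is a homeomorphism $\kappa:Z_t\to Z_{t'}$ with $\|\kappa-\id\|<\e$.

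We call $Z$ \emph{sa-completely regular at $t$} if these homeomorphisms can all be taken from one semi-algebraic family $\cK$. The parameters of a member of $\cK$ are understood to include $t$ and $t'$.
\end{definition}

The next statement is the theorem of Dyer and Hamstrom, combined with Siebenmann's theorem \cite{Si1} that the homeomorphism group of a compact polyhedron is locally contractible. We recall its proof.

\begin{proposition}\label{p:DH}
A compact family which is completely regular at every point near $t_0$ is trivial near $t_0$.
\end{proposition}

\begin{proof}
We use Michael's selection theorem \cite[Theorem 1.2]{Mi} in the following form. Let $U$ be a finite-dimensional metric space, and let $\cH_t$, $t\in U$, be a lower semicontinuous family of non-empty closed subsets of a completely metrizable space. Assume that each neighbourhood $O$ of a point of $\bigcup\cH_t$ contains a neighbourhood $O'$ of that point such that, for all $t$, every mapping of a sphere into $O'\cap\cH_t$ is null-homotopic in $O\cap\cH_t$. Then continuous selections exist near each point of $U$.

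Let $U$ be a small connected neighbourhood of $t_0$. All fibres over $U$ are homeomorphic to $F:=Z_{t_0}$. The space $\cE$ of embeddings $F\to\bR^m$ is a $G_\delta$ in $C(F,\bR^m)$, hence completely metrizable. The sets $\cH_t:=\{t\}\times\{h\in\cE\mid h(F)=Z_t\}$ are closed in $\bR^p\times\cE$, and lower semicontinuous by complete regularity.

Let $(t,h)\in\cH_t$ and $\e>0$. By Siebenmann's theorem there is $0<\delta<\e$ such that the $2\delta$-ball around $h$ in $\cH_t$ contracts in the $\e$-ball. For $t'$ near $t$ take $\kappa:Z_t\to Z_{t'}$ with $\|\kappa-\id\|<\delta$. Composition with $\kappa$ is a homeomorphism $\cH_t\to\cH_{t'}$ which moves each embedding by less than $\delta$. So the part of $\cH_{t'}$ within $\delta$ of $h$ contracts in the part within $2\e$ of $h$. Michael's theorem applies, and a continuous selection is a trivialization.
\end{proof}

\subsection{Equicontinuous trivializations and limit mappings}

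The following construction is a variant of the usual proof of triangulation. Parametrizations with uniform bounds go back to Yomdin and Gromov, and Valette's Lipschitz triangulations \cite{Va} are closely related. What we need is that the parameter space $P$ is compact.

\begin{lemma}\label{l:param}
Let $g_1,\dots,g_l$ be polynomials in $(t,z)\in\bR^p\times\bR^m$ and let $R>0$. There is a finite semi-algebraic partition of $T$ and, for each piece $T'$, there are compact semi-algebraic sets $P,Q$, a continuous semi-algebraic $\Phi:P\times Q\to\bR^m$ and a semi-algebraic $a:T'\to P$, such that the mappings $\phi_t:=\Phi(a(t),\cdot)$, $t\in T'$, satisfy:
\begin{enumerate}
\item[(i)] $\phi_t(Q)\supset[-R,R]^m$;
\item[(ii)] for each $u\in Q$ and each $i$, the sign of $g_i(t,\phi_t(u))$ is independent of $t$;
\item[(iii)] the set $\{(u_1,u_2)\mid\phi_t(u_1)=\phi_t(u_2)\}$ is independent of $t$.
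\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, partition $T$ by the signs of the $g_i$.

Let $m\ge1$, write $z=(z',z_m)$, and fix an integer $D>1+\sum\deg g_i$, omitting zero polynomials. Let $\Omega$ be the unit sphere in the space of polynomials in $z$ of degree $<D$. Let $q_t\in\Omega$ be the normalized product of those $g_i(t,\cdot)$ which are not identically zero. Consider Nagata's automorphism
\[
\nu(z):=(z_1+z_m^{D},\ z_2+z_m^{D^2},\ \dots,\ z_{m-1}+z_m^{D^{m-1}},\ z_m),
\]
and choose $R'$ with $\nu([-R',R']^m)\supset[-R,R]^m$. Composition with $\nu$ turns the monomials of degree $<D$ into monic polynomials in $z_m$ of pairwise distinct degrees $<e:=D^m$. Hence $q\circ\nu(z',\cdot)$ is a non-zero polynomial for \emph{every} $(q,z')\in\Omega\times\bR^{m-1}$. Regarded as a binary form of degree $e$, it has $e$ roots in $\bP^1(\bC)$, and their unordered tuple depends continuously on $(q,z')$.

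The function $\chi(\zeta):=\min(1,R'^2/|\zeta|^2)\,{\rm Re}\,\zeta$, with $\chi(0)=\chi(\infty)=0$, retracts $\bP^1(\bC)$ onto $[-R',R']$. Let $\xi_1\le\dots\le\xi_e$ be its values on the roots, and put $\xi_0:=-R'$, $\xi_{e+1}:=R'$. These are continuous semi-algebraic functions of $(q,z')$, and every root in $[-R',R']$ is among them. Let
\[
\Xi(q,z',\cdot):[0,e+1]\to[-R',R']
\]
take the value $\xi_j$ at the integer $j$ and be affine between consecutive integers.

Define the \emph{type} of $(t,z')$ to consist of the set of $j$ with $\xi_j(q_t,z')=\xi_{j+1}(q_t,z')$ and of the signs of
\begin{equation}\label{eq:signs}
g_i\big(t,\nu(z',\Xi(q_t,z',v))\big)
\end{equation}
for $v=0,\frac12,1,\dots,e+1$. The type determines the fibres of $\Xi(q_t,z',\cdot)$. Since no root lies in $]\xi_j,\xi_{j+1}[$, it also determines the signs of \eqref{eq:signs} for all $v$. There are finitely many types, and each occurs on a semi-algebraic set. So the type is determined by the signs of finitely many polynomials in $(t,z')$.

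Apply the induction hypothesis to these polynomials and to $R'$. On each piece we get $P',Q',\Phi',a'$. Put $P:=P'\times\Omega$, $Q:=Q'\times[0,e+1]$, $a(t):=(a'(t),q_t)$ and
\[
\Phi\big((b,q),(u',v)\big):=\nu\Big(\Phi'(b,u'),\ \Xi\big(q,\Phi'(b,u'),v\big)\Big).
\]
Then (i) holds because $\Xi(q,z',\cdot)$ is surjective. For each $u'$, the type of $(t,\phi'_t(u'))$ is independent of $t$. This gives (ii) and, together with (iii) for $\phi'_t$, it gives (iii).
\end{proof}

\begin{proposition}\label{p:equi} \textbf{(Equicontinuous triviality)}
Let $Z_t$, $t\in T$, be a semi-algebraic family of non-empty compact subsets of a fixed ball of $\bR^m$. There are a finite semi-algebraic partition $\{T_\alpha\}$ of $T$, compact semi-algebraic sets $P_\alpha,F_\alpha$, continuous semi-algebraic mappings $H_\alpha:P_\alpha\times F_\alpha\to\bR^m$ and semi-algebraic mappings $a_\alpha:T_\alpha\to P_\alpha$, such that
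\[
h_t:=H_\alpha(a_\alpha(t),\cdot)
\]
is a homeomorphism of $F_\alpha$ onto $Z_t$ for each $t\in T_\alpha$. If a point $z_0$ lies in all $Z_t$, one may arrange that $h_t^{-1}(z_0)$ is constant on each $T_\alpha$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:param}, with $R$ large, to polynomials whose signs define the family, and to $|z-z_0|^2$. On a piece $T_\alpha$, the compact set $Q_0:=\phi_t^{-1}(Z_t)$ is independent of $t$ by (ii), and $\phi_t(Q_0)=Z_t$ by (i). Fix $t_1\in T_\alpha$ and put $F_\alpha:=Z_{t_1}$, $a_\alpha:=a$, $P_\alpha:=\overline{a(T_\alpha)}$.

By (iii) and continuity, $\Phi$ is constant on the fibres of the quotient mapping $\id\times\phi_{t_1}:P_\alpha\times Q_0\to P_\alpha\times F_\alpha$. It therefore induces a continuous semi-algebraic $H_\alpha$. By (iii) again, $h_t$ is a bijection onto $Z_t$, hence a homeomorphism. The last assertion follows from (ii).
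\end{proof}

\begin{definition}\label{d:limit}
Let $Z$ be a compact family, and fix data as above. Let $W_\alpha$ be the closure of the graph of $a_\alpha$ in $T\times P_\alpha$. For $w=(t,b)\in W_\alpha$ we call
\[
r_w:=H_\alpha(b,\cdot):F_\alpha\to Z_t
\]
a \emph{limit mapping at $t$}. Its values lie in $Z_t$ because $Z$ is closed.

The \emph{cylinder} of a continuous semi-algebraic mapping $r:F\to G$ of compact sets is the compact family $C(r)$ over $[0,1]$ with fibres
\[
C(r)_0:=G\times\{0\},\qquad C(r)_s:=\{(r(u),su)\mid u\in F\}\quad(s>0).
\]
\end{definition}

A cylinder is sa-trivial over $]0,1]$. So it is trivial, or sa-trivial, as soon as it is so near $0$.

\section{Equivalence of regularity conditions}\label{s:equiv}

\begin{theorem}\label{t:equiv}
Let $Z$ be the compact family \eqref{eq:Z} of $f$ and let $t\in T$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $f$ is arc-regular at $t$;
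\item[(b)] the cylinder of every limit mapping at $t$ is trivial;
\item[(c)] $Z$ is completely regular at $t$.
\end{enumerate}
Their semi-algebraic versions are equivalent too, and a single family $\cK$ serves in {\rm(c)} for all $t\notin N_\sa(f)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:compact} we may replace $\gamma^*f$ by $\gamma^*Z$ in (a).

\smallskip\noindent
\textbf{(a)$\Leftrightarrow$(b).} Let $\gamma$ be an arc at $t$. On some interval $]0,s_0]$ it stays in one $T_\alpha$ and $a_\alpha\circ\gamma$ is continuous. Being bounded and semi-algebraic, $a_\alpha\circ\gamma$ has a limit $b$ at $0$. Put $w:=(t,b)\in W_\alpha$. The mappings
\[
(s,u)\mapsto(s,h_{\gamma(s)}(u))\qquad\text{and}\qquad(s,u)\mapsto(s,r_w(u),su)
\]
extend continuously to $s=0$. They exhibit both $\gamma^*Z$ and $C(r_w)$, over $[0,s_0]$, as the quotient of the compact space $([0,s_0]\times F_\alpha)\sqcup Z_t$ by the relation $(0,u)\sim r_w(u)$. So these two families are semi-algebraically homeomorphic over $[0,s_0]$. By curve selection, every $(t,b)\in W_\alpha$ arises from some arc. This proves the equivalence in both versions.

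\smallskip\noindent
\textbf{(b)$\Rightarrow$(c).} Let $w=(t,b)\in W_\alpha$, and let $\theta_s:Z_t\to C(r_w)_s$ be a trivialization, normalized by $\theta_0(z)=(z,0)$. For $s>0$ the formula
\[
g_{w,s}(u):=\theta_s^{-1}(r_w(u),su)
\]
defines a homeomorphism $F_\alpha\to Z_t$, and $\|g_{w,s}-r_w\|\le\|\theta_s-\theta_0\|\to0$ as $s\to0$. For $t'\in T_\alpha$, the homeomorphism $\kappa:=h_{t'}\circ g_{w,s}^{-1}:Z_t\to Z_{t'}$ satisfies
\begin{equation}\label{eq:kappa}
\|\kappa-\id\|\le\|h_{t'}-r_w\|+\|r_w-g_{w,s}\|.
\end{equation}

Suppose that there are $\e>0$ and $t_k\to t$ such that no $\kappa:Z_t\to Z_{t_k}$ of this form has $\|\kappa-\id\|<\e$. After passing to a subsequence, all $t_k$ lie in one $T_\alpha$ and $a_\alpha(t_k)\to b\in P_\alpha$. Then $h_{t_k}\to r_{(t,b)}$ uniformly, which contradicts \eqref{eq:kappa}. This proves (c).

For the semi-algebraic version, apply (F) to the projections $C(r_w)\to[0,1]$, $w\in W_\alpha$. On each piece either no cylinder is sa-trivial or all are. In the second case we transport a trivialization of $C(r_{w_1})$ by $k_w$ and $l_w$, and obtain trivializations $\theta$ which depend semi-algebraically on $w$. The resulting homeomorphisms $\kappa$, for all $\alpha,w,s,t'$, form the required family $\cK$.

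\smallskip\noindent
\textbf{(c)$\Rightarrow$(a).} The family $\gamma^*Z$ is completely regular at $0$, and it is trivial over some $]0,s_0]$ by Hardt's theorem. So Proposition \ref{p:DH} applies.

In the semi-algebraic version, let $e(s)$ be the infimum of $\|\kappa-\id\|$ over the members $\kappa:Z_t\to Z_{\gamma(s)}$ of $\cK$. Then $e(s)\to0$. Choose semi-algebraically such a $\kappa_s$ with $\|\kappa_s-\id\|<e(s)+s$, and put $\kappa_0:=\id$. By (P) this is a continuous family near $s=0$, hence a semi-algebraic trivialization.
\end{proof}

\section{Interpretation of arc-regularity by links and Milnor fibres}\label{s:milnor}

Triviality over an arc can be read off from local data at the points of the central fibre, with infinity counted as one more point. This section is not used in the proof of Theorem \ref{t:main}. Fix an arc $\gamma$ at $t$, and let $Y\subset[0,1]\times X^+$ be the compact family
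\[
Y_s:=f^{-1}(\gamma(s))\cup\{\infty\}.
\]

\subsection{Links}

By Shiota's triangulation of functions \cite[II.3]{Sh}, $Y$ has a semi-algebraic triangulation in which $Y_0$ and $[0,1]\times\{\infty\}$ are subpolyhedra and the function $s$ is piecewise linear (PL). Semi-algebraically homeomorphic compact polyhedra, with finitely many marked subpolyhedra, are PL homeomorphic \cite{SY,Sh}. So the links below do not depend on the triangulation. The next criterion is classical PL topology; compare Akin \cite{Ak}.

\begin{proposition}\label{p:link}
The mapping $\gamma^*f$ is sa-trivial near $0$ if and only if, for every $x\in Y_0$, the link of $x$ in $Y$ is a PL cone over its link in $Y_0$, with vertex on $[0,1]\times\{\infty\}$ when $x=\infty$.
\end{proposition}

\begin{proof}
The links in a product have this form, so the condition is necessary.

Conversely, the condition says that $Y_0$ is locally PL collared in $Y$, compatibly with $[0,1]\times\{\infty\}$. Hence $Z_t$ is locally collared in the polyhedron $\gamma^*Z=Y\cup([0,1]\times I)$. A compact locally collared subpolyhedron has a collar \cite[2.25]{RS}. Let $c$ be the collar coordinate, and triangulate the collar so that $c$ and $s$ are affine on simplices. Both vanish exactly on $Z_t$.

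A point near $Z_t$ and outside it is uniquely of the form $(1-\lambda)a+\lambda b$, where $a$ lies in the face of its carrying simplex contained in $Z_t$ and $b$ lies in the opposite face. Replace $\lambda$ by $\lambda c(b)/s(b)$. For small $\delta$ this gives a semi-algebraic homeomorphism $\{c\le\delta\}\to\{s\le\delta\}$ which fixes $Z_t$ and carries $c$ to $s$. So $\gamma^*Z$ is sa-trivial near $0$, and Lemma \ref{l:compact} applies.
\end{proof}

\subsection{Milnor fibres}

For $x\in Y_0$ let $d_x\ge0$ be a continuous semi-algebraic function on $X^+$ which vanishes only at $x$. If $X$ is closed in $\bR^n$, one may take $\min(1,|z-x|)$ for finite $x$ and $\min(1,1/|z|)$ for $x=\infty$. The \emph{Milnor fibre of $f$ at $x$ along $\gamma$} is
\[
M_x:=\{z\in Y_s\mid d_x(z)<\e\},\qquad 0<s\ll\e\ll1 .
\]
By Hardt's theorem its topological type is independent of $s$ and $\e$, and $d_x:Y_s\to\bR$ is trivial over $[\e/8,\e]$.

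We use three classical results. A \emph{near-homeomorphism} is a uniform limit of homeomorphisms, and the open cone over the empty set is a point.
\begin{itemize}
\item \emph{Kwun's theorem} \cite{Kw}. In a locally compact Hausdorff space, the union of an increasing sequence of open cone neighbourhoods of a point is an open cone neighbourhood of that point.
\item \emph{Cell-like approximation.} A proper surjection between topological $k$-manifolds without boundary, each fibre of which has arbitrarily small contractible neighbourhoods, is a near-homeomorphism. See \cite{Si2} for $k\ne4$ and \cite{Qu} for $k=4$. The case $k=3$ is due to Armentrout and uses the Poincar\'e conjecture, proved by Perelman.
\item \emph{Bing's criterion} \cite{Da}. A continuous surjection $q$ of compact metric spaces is a near-homeomorphism if, for each $\delta>0$, some homeomorphism $\psi$ of the source shrinks all fibres of $q$ to diameter $<\delta$ and has $q\circ\psi$ within $\delta$ of $q$.
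\end{itemize}

\begin{theorem}\label{t:milnor}
Assume that the fibres $f^{-1}(\gamma(s))$, for small $s\ge0$, are topological $k$-manifolds without boundary, possibly empty. Then $\gamma^*f$ is trivial near $0$ if and only if:
\begin{enumerate}
\item[(M1)] $M_x$ is contractible for every $x\in f^{-1}(t)$;
\item[(M2)] $M_\infty$ is an open cone with vertex $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
A trivialization gives homeomorphisms $\theta_s:Y_0\to Y_s$ which fix $\infty$ and tend uniformly to the identity. Let $x\in Y_0$. The set $K:=Y_0\cap\{d_x<\e/2\}$ is an open cone with vertex $x$. For small $s$ we have $d_x(\theta_s(x))<\e/8$ and
\[
Y_s\cap\{d_x<\e/4\}\subset\theta_s(K)\subset Y_s\cap\{d_x<3\e/4\}.
\]
Since $d_x$ is trivial over $[\e/8,\e]$, we can stretch $\theta_s(K)$ over any compact subset of $M_x$ by a homeomorphism of $M_x$ fixing $\theta_s(x)$. The stretched cones are relatively compact in $M_x$. So $M_x$ is an increasing union of open cone neighbourhoods of $\theta_s(x)$, and Kwun's theorem gives (M1) and (M2).

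Conversely, assume (M1) and (M2). Proposition \ref{p:equi}, applied to $Y$ and $z_0=\infty$, gives a pointed compact set $(F,*)$ and homeomorphisms $h_s:(F,*)\to(Y_s,\infty)$ which converge uniformly to some $r:F\to Y_0$ as $s\to0$. For $x\in Y_0$ and $s\ll\e$ we have
\begin{equation}\label{eq:sandwich}
r^{-1}(x)\subset h_s^{-1}(M_x)\subset\{d_x\circ r<2\e\}.
\end{equation}
Put $A:=r^{-1}(\infty)$, and factor $r$ into $q:F\to F/A$ and $\bar r:F/A\to Y_0$.

The restriction $r:F\m A\to f^{-1}(t)$ is a proper mapping of $k$-manifolds. By (M1) and \eqref{eq:sandwich}, its fibres are non-empty and have arbitrarily small contractible neighbourhoods. So it is a near-homeomorphism. Passing to one-point compactifications, we see that $\bar r$ is a uniform limit of pointed homeomorphisms.

By (M2) and \eqref{eq:sandwich}, $A$ has arbitrarily small neighbourhoods which are open cones with vertex $*$. A radial homeomorphism supported in such a cone makes $A$ as small as we wish. By Bing's criterion, $q\vee\id:F\vee I\to(F/A)\vee I$ is a near-homeomorphism.

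Thus there are homeomorphisms $g:F\vee I\to Z_t$ arbitrarily close to $r\vee\id$. The homeomorphisms $(h_s\vee\id)\circ g^{-1}$ show that $\gamma^*Z$ is completely regular at $0$. It is trivial over some $]0,s_0]$, so Proposition \ref{p:DH} and Lemma \ref{l:compact} finish the proof.
\end{proof}

\begin{remark}
For proper mappings, Theorem \ref{t:milnor} is essentially a case of the bundle theorem of Chapman and Ferry \cite{CF}. Condition (M2) is an analogue at infinity of King's conditions for families of isolated singularities \cite{Ki}.
\end{remark}

\section{Atypical values and fibrations}\label{s:fib}

\begin{definition}
A value $t\in T$ is \emph{typical} if $f$ is trivial over a neighbourhood of $t$ in $T$. The other values form the set $B(f)$. With sa-triviality in place of triviality we obtain the set $B_\sa(f)\supset B(f)$.
\end{definition}

For $T=\bR^p$ the set $B(f)$ is the one of \cite[Definition 5.1]{DRT}.

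\begin{theorem}\label{t:main}
Let $f:X\to T$ be a continuous semi-algebraic mapping, where $X$ is locally closed. Then:
\begin{enumerate}
\item[(a)] \textbf{(Fibration theorem)}\\
$B(f)=\overline{N(f)}$ and $B_\sa(f)=\overline{N_\sa(f)}$, the closures being taken in $T$. In particular, $f$ is locally trivial, respectively locally sa-trivial, if and only if its pull-back to every arc is.

\smallskip
\item[(b)] \textbf{(Morse-Sard theorem for atypical values)}\\
The sets $N(f)$, $N_\sa(f)$, $B(f)$ and $B_\sa(f)$ are semi-algebraic of dimension $<\dim T$. If $f$ varies in a semi-algebraic family of continuous mappings $X\to T$, then these sets vary in semi-algebraic families.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{p:link}, this describes $B_\sa(f)$ in terms of links for every $f$. Together with Theorem \ref{t:milnor}, it gives:

\begin{corollary}\label{c:smooth}
Let $f:X\to\bR^p$ be a semi-algebraic $C^1$ mapping on a $C^1$ submanifold of dimension $p+k$. A value $t_0$, critical or not, is typical if and only if, for all $t$ near $t_0$, the fibre $f^{-1}(t)$ is a topological $k$-manifold and {\rm(M1)} and {\rm(M2)} hold along every arc at $t$.
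\end{corollary}

\begin{proof}
If $t_0$ is typical, then by the semi-algebraic Sard theorem all nearby fibres are homeomorphic to a regular fibre. So they are $k$-manifolds. Now apply Theorems \ref{t:milnor} and \ref{t:main}(a).
\end{proof}

The inclusion $B(f)\subset A_{\rho_E}$ of \cite{DRT}, for semi-algebraic $C^2$ mappings on a closed $X$, is a special case. Indeed, $M_x$ is a disc at a regular point $x$. If $t\notin S(f)$, then the norm is a proper submersion of $M_\infty\m\{\infty\}$ to a half-line, which gives (M2). That inclusion can be strict at critical values, as for $x^3$, and at regular values \cite{TZ,DTT}.

\begin{corollary}\label{c:descent}
If $\beta:T'\to T$ is a proper continuous semi-algebraic surjection, then $B(f)=\beta(B(\beta^*f))$ and $B_\sa(f)=\beta(B_\sa(\beta^*f))$.
\end{corollary}

\begin{proof}
The source of $\beta^*f$ is proper over $X$, hence locally closed. Germs of arcs lift to $T'$ by semi-algebraic choice and properness. So $N(f)=\beta(N(\beta^*f))$, and likewise for $N_\sa$. It remains to take closures.
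\end{proof}

\begin{example}\label{ex:tripod}
Segments do not suffice in Theorem \ref{t:main}(a), and the closure cannot be omitted. For $v\in\bR^2\m\{0\}$ let $c(v):=2v_1^2|v_2|/(v_1^4+v_2^2)$, and let $c(0):=0$. The function $c$ takes values in $[0,1]$ and is continuous on every line, but $c(s,s^2)=1$ for $s\ne0$.

Let $T:=\bR^2\times[0,1]$. Let the fibre of $X\subset T\times\bR^2$ over $(v,\lambda)$ be the union of $[-1,2]\times\{0\}$ and the broken line through
\[
(\lambda c(v),0),\qquad(0,|v|),\qquad(0,1+|v|).
\]
Then $X$ is closed, and every fibre of the projection $f:X\to T$ is a tripod. A trivialization must move the branch point $(\lambda c(v),0)$ continuously. Conversely, wherever this point moves continuously, parametrizing the three legs proportionally to length gives a semi-algebraic trivialization. So $f$ is sa-trivial over every segment, while $N(f)=\{v=0,\ \lambda>0\}$ and $B(f)=\{v=0\}$.
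\end{example}

\begin{example}\label{ex:susp}
The sets $B(f)$ and $B_\sa(f)$ may differ. Let $M$ be a compact contractible PL $4$-manifold whose boundary $L$ is not simply connected. Collapsing the second copy of $M$ in the double $V=M\cup(L\times[0,1])\cup M$ gives a semi-algebraic mapping
\[
r:V\times S^1\to(M\cup{\rm cone}(L))\times S^1 .
\]
The target is a topological manifold by the double suspension theorem of Cannon and Edwards \cite{Da}. So $r$ is a near-homeomorphism, and $f:C(r)\to[0,1]$ has $B(f)=\emptyset$ by Proposition \ref{p:DH}. The target of $r$ is not a PL manifold, so by \cite{SY} it is not semi-algebraically homeomorphic to the source. Hence $B_\sa(f)=\{0\}$.
\end{example}

\section{Proof of Theorem \ref{t:main}}

Let $Z$ be the compact family \eqref{eq:Z}.

\subsection{Proof of (b).}

By Theorem \ref{t:equiv}, $N(f)$ is the union over $\alpha$ of the projections to $T$ of the sets
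\[
\{w\in W_\alpha\mid C(r_w)\text{ is not trivial}\}.
\]
The projections $C(r_w)\to[0,1]$ form a semi-algebraic family of functions. By (F), each of the above sets is a union of pieces of a finite semi-algebraic partition of $W_\alpha$. So $N(f)$ is semi-algebraic, and the same argument applies to $N_\sa(f)$. By part (a), whose proof does not use (b), the sets $B(f)$ and $B_\sa(f)$ are semi-algebraic too.

By Hardt's theorem, $f$ is sa-trivial over each piece $T_i$ of a finite semi-algebraic partition of $T$. A point which is not interior to its own piece lies in some $\overline{T_i}\m T_i$. So all four sets have dimension $<\dim T$.

For a family $f_\lambda$, $\lambda\in\Lambda$, apply Proposition \ref{p:equi} to the sets $f_\lambda^{-1}(t)\cup I$ over $\Lambda\times T$. Define $W_\alpha$ by taking closures for each fixed $\lambda$. This set is still semi-algebraic, and the above argument shows that $\{(\lambda,t)\mid t\in N(f_\lambda)\}$ is semi-algebraic. The same holds for $N_\sa$, and for the closures with $\lambda$ fixed.

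\subsection{Proof of (a).}\label{ss:proofa}

The sets $B(f)$ and $B_\sa(f)$ are closed, and trivializations pull back to arcs. This gives $\overline{N(f)}\subset B(f)$ and $\overline{N_\sa(f)}\subset B_\sa(f)$.

If $t_0\notin\overline{N(f)}$, then $Z$ is completely regular near $t_0$ by Theorem \ref{t:equiv}. By Proposition \ref{p:DH} and Lemma \ref{l:compact}, $t_0$ is typical. This proves the first equality.

Michael's theorem uses an infinite process, so it does not yield semi-algebraic trivializations. Semi-algebraic versions of it are known for convex values \cite{AT}. Here we use composition of homeomorphisms in place of convexity.

Let $t_0\notin\overline{N_\sa(f)}$, and let $U$ be a connected open semi-algebraic neighbourhood of $t_0$ in $T$ which misses $N_\sa(f)$. By Theorem \ref{t:equiv}, $Z$ is sa-completely regular at all points of $U$, with a single family $\cK$. In particular, all fibres over $U$ are semi-algebraically homeomorphic to $F:=Z_{t_0}$. All sets and mappings below are semi-algebraic.

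\begin{definition}
A \emph{frame} on $A\subset U$ is a semi-algebraic family of homeomorphisms $\sigma_y:F\to Z_y$, $y\in A$. Continuity of a frame refers to the supremum norm. We call $A$ \emph{framed} if it carries a continuous frame, that is, if $Z$ is sa-trivial over $A$.
\end{definition}

\begin{lemma}\label{l:glue}
Let $V\subset U$ be a finite union of framed sets which are all closed in $V$, or all open in $V$. Then every continuous frame $\sigma$ on a closed subset $A$ of $V$ extends continuously to an open neighbourhood of $A$ in $V$.
\end{lemma}

\begin{proof}
A finite open cover shrinks to a closed one. So let $V=E_1\cup\dots\cup E_l$ with the $E_j$ closed and framed. Let $\beta$ be a continuous frame on $E_1$. Let $\pi:O\to A\cap E_1$ be a retraction of an open neighbourhood of $A\cap E_1$ in $E_1$. The formula
\[
\sigma_y:=\beta_y\circ\beta_{\pi(y)}^{-1}\circ\sigma_{\pi(y)},\qquad y\in O,
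\]
extends $\sigma$ continuously to $A\cup O$.

The set $V_1:=V\m(E_1\m O)$ is open in $V$ and contains $A$, and $A\cup O=(A\cup E_1)\cap V_1$ is closed in $V_1$. Repeat the construction with $V_1$, $A\cup O$ and $E_2\cap V_1$, and so on. After $l$ steps the frame is defined on all of the open set $V_l\supset A$.
\end{proof}

\begin{proposition}\label{p:extend}
Let $V\subset U$ be open and let $S$ be a non-empty closed framed subset of $V$. If $V\m S$ is a finite union of open framed sets, then $S$ has an open framed neighbourhood.
\end{proposition}

\begin{proof}
Let $\sigma$ be a continuous frame on $S$.

\smallskip\noindent
\emph{Step 1. After shrinking $V$ around $S$, there is a frame $\tau$ on $V$ which is continuous at the points of $S$.}
For $y\in V\m S$ put
\[
e(y):=\inf\big\{|y-t|+\|\kappa-\id\|\ \big|\ t\in S,\ \kappa:Z_t\to Z_y\text{ a member of }\cK\big\}>0 .
\]
By sa-complete regularity, $e(y)\to0$ as $y$ tends to a point of $S$. Shrink $V$ so that $e$ is finite. Choose semi-algebraically a pair $(t(y),\kappa_y)$ for which the above sum is $<2e(y)$. Put $\tau_y:=\kappa_y\circ\sigma_{t(y)}$ on $V\m S$, and $\tau:=\sigma$ on $S$. If $y\to t_1\in S$, then $t(y)\to t_1$ and $\|\kappa_y-\id\|\to0$. Hence $\tau_y\to\sigma_{t_1}$.

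\smallskip
Call a subset of $V$ \emph{good} if it is closed in $V$, is framed, and contains $S$.

\smallskip\noindent
\emph{Step 2. Every good set $E$ lies in a good set $E^+$ which is a neighbourhood of $E\m S$.}
Let $\beta$ be a continuous frame on $E$. By Lemma \ref{l:glue}, applied in $V\m S$, its restriction to $E\m S$ extends to a continuous frame $\beta'$ on an open set $O\subset V\m S$. The set
\[
O':=\big\{y\in O\ \big|\ |y-y'|+\|\beta'_y-\beta_{y'}\|<\dist(y,S)\text{ for some }y'\in E\big\}
\]
is open and contains $E\m S$. Choose a neighbourhood $G\subset O'$ of $E\m S$ which is closed in $V\m S$. Then $E^+:=G\cup S$ is closed in $V$.

Consider the frame equal to $\beta'$ on $G$ and to $\beta$ on $S$. It is continuous at the points of $G$. If $y\in G$ tends to $t_1\in S$, then the corresponding $y'$ tends to $t_1$ and $\|\beta'_y-\beta_{y'}\|\to0$. Hence $\beta'_y\to\beta_{t_1}$, and $E^+$ is good.

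\smallskip\noindent
\emph{Step 3. $V$ is a finite union of good sets.}
By (P) there is a stratification $\Gamma_1,\dots,\Gamma_l$ of $V\m S$ such that $\tau$ is continuous on each stratum. Order the strata by increasing dimension, so that the sets $A_i:=S\cup\Gamma_1\cup\dots\cup\Gamma_i$ are closed in $V$. The set $A_0=S$ is good.

Suppose that $A_{i-1}$ is covered by finitely many good sets $E_j$, and put
\[
E:=A_i\m\bigcup\nolimits_j{\rm int}\,(E_j^+\m S).
\]
This set is closed in $V$, and $S\subset E\subset S\cup\Gamma_i$ by Step 2. So $\tau$ is continuous on $E$, and $E$ is good. The sets $E$ and $E_j^+$ cover $A_i$. By induction the claim follows.

\smallskip
By Step 3 and Lemma \ref{l:glue}, $\sigma$ extends continuously to an open neighbourhood of $S$.
\end{proof}

To finish the proof of Theorem \ref{t:main}(a), consider the closed subsets $\Sigma$ of $U$ such that $U\m\Sigma$ is a finite union of open framed sets. The set $U$ is one of them. Choose $\Sigma$ of least dimension, and suppose that it is not empty.

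By Hardt's theorem, $\Sigma$ has a finite partition into framed sets. Let $S$ be the union of their interiors relative to $\Sigma$. These interiors are disjoint and open in $S$, so $S$ is framed. The set $\Sigma':=\Sigma\m S$ is closed in $U$, and $\dim\Sigma'<\dim\Sigma$. Proposition \ref{p:extend}, applied to $V:=U\m\Sigma'$, gives an open framed neighbourhood of $S$ in $V$. So $U\m\Sigma'$ is a finite union of open framed sets, which contradicts the choice of $\Sigma$.

Hence $\Sigma=\emptyset$, and $Z$ is sa-trivial near $t_0$. By Lemma \ref{l:compact}, $t_0\notin B_\sa(f)$. \qed

\begin{remark}
The proof gives no algorithm for $B(f)$, since it does not decide which of the finitely many types of cylinders are trivial. We do not know whether Theorem \ref{t:main} holds when $X$ is not locally closed. Nor do we have a Milnor fibre criterion for topological arc-regularity when the fibres are not manifolds.
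\end{remark}

\begin{thebibliography}{DTT}

\bibitem[Ak]{Ak} E. Akin, \emph{Transverse cellular mappings of polyhedra}, Trans. Amer. Math. Soc. 169 (1972), 401--438.

\bibitem[AT]{AT} M. Aschenbrenner, A. Thamrongthanyalak, \emph{Whitney's extension problem in o-minimal structures}, Rev. Mat. Iberoam. 35 (2019), 1027--1052.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BS]{BS} R. Benedetti, M. Shiota, \emph{Finiteness of semialgebraic types of polynomial functions}, Math. Z. 208 (1991), 589--596.

\bibitem[CF]{CF} T.A. Chapman, S. Ferry, \emph{Approximating homotopy equivalences by homeomorphisms}, Amer. J. Math. 101 (1979), 583--607.

\bibitem[Co]{Co} M. Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem[Da]{Da} R.J. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

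\bibitem[DB]{DB} L.R.G. Dias, G.S. Barrera Ramos, \emph{A Thom isotopy theorem for nonproper semialgebraic maps}, arXiv:2404.18883.

\bibitem[DH]{DH} E. Dyer, M.-E. Hamstrom, \emph{Completely regular mappings}, Fund. Math. 45 (1958), 103--118.

\bibitem[DJ]{DJ} S.T. Dinh, Z. Jelonek, \emph{Thom isotopy theorem for nonproper maps and computation of sets of stratified generalized critical values}, Discrete Comput. Geom. 65 (2021), 279--304.

\bibitem[DRT]{DRT} L.R.G. Dias, M.A.S. Ruas, M. Tib\u ar, \emph{Regularity at infinity of real mappings and a Morse-Sard theorem}, J. Topol. 5 (2012), 323--340.

\bibitem[DT]{DT} L.R.G. Dias, M. Tib\u ar, \emph{Detecting bifurcation values at infinity of real polynomials}, Math. Z. 279 (2015), 311--319.

\bibitem[DTT]{DTT} L.R.G. Dias, S. Tanab\'e, M. Tib\u ar, \emph{Toward effective detection of the bifurcation locus of real polynomial maps}, Found. Comput. Math. 17 (2017), 837--849.

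\bibitem[EH]{EH} B. El Hilany, \emph{Around the topological classification problem of polynomial maps: a survey}, arXiv:2501.03828.

\bibitem[Ha]{Ha} R.M. Hardt, \emph{Semi-algebraic local-triviality in semi-algebraic mappings}, Amer. J. Math. 102 (1980), 291--302.

\bibitem[HL]{HL} H\`a H.V., L\^e D.T., \emph{Sur la topologie des polyn\^omes complexes}, Acta Math. Vietnam. 9 (1984), 21--32.

\bibitem[IN1]{IN1} M. Ishikawa, T.T. Nguyen, \emph{Relative homotopy groups and Serre fibrations for polynomial maps}, arXiv:2208.10055.

\bibitem[IN2]{IN2} M. Ishikawa, T.T. Nguyen, \emph{Atypical values at infinity of real polynomial maps with $2$-dimensional fibers}, arXiv:2404.12709.

\bibitem[JT]{JT} C. Joi\c ta, M. Tib\u ar, \emph{Bifurcation values of families of real curves}, arXiv:1403.4808.

\bibitem[Ki]{Ki} H.C. King, \emph{Topological type in families of germs}, Invent. Math. 62 (1980), 1--13.

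\bibitem[KOS]{KOS} K. Kurdyka, P. Orro, S. Simon, \emph{Semialgebraic Sard theorem for generalized critical values}, J. Differential Geom. 56 (2000), 67--92.

\bibitem[Kw]{Kw} K.W. Kwun, \emph{Uniqueness of the open cone neighborhood}, Proc. Amer. Math. Soc. 15 (1964), 476--479.

\bibitem[Me]{Me} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002), 3771--3787.

\bibitem[Mi]{Mi} E. Michael, \emph{Continuous selections II}, Ann. of Math. 64 (1956), 562--580.

\bibitem[Pa]{Pa} A. Parusi\'nski, \emph{On the bifurcation set of complex polynomial with isolated singularities at infinity}, Compositio Math. 97 (1995), 369--384.

\bibitem[Qu]{Qu} F. Quinn, \emph{Ends of maps III: dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

\bibitem[RS]{RS} C.P. Rourke, B.J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Sh]{Sh} M. Shiota, \emph{Geometry of subanalytic and semialgebraic sets}, Birkh\"auser, 1997.

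\bibitem[Si1]{Si1} L.C. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. 47 (1972), 123--163.

\bibitem[Si2]{Si2} L.C. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972), 271--294.

\bibitem[SY]{SY} M. Shiota, M. Yokoi, \emph{Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. 286 (1984), 727--750.

\bibitem[Th]{Th} R. Thom, \emph{La stabilit\'e topologique des applications polynomiales}, Enseign. Math. 8 (1962), 24--33.

\bibitem[TZ]{TZ} M. Tib\u ar, A. Zaharia, \emph{Asymptotic behaviour of families of real curves}, Manuscripta Math. 99 (1999), 383--393.

\bibitem[Va]{Va} G. Valette, \emph{Lipschitz triangulations}, Illinois J. Math. 49 (2005), 953--979.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

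\end{thebibliography}

\end{document}
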